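\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\lev}{\operatorname{lev}}

\title{A $9/4$-approximation algorithm for\\ the expanding search problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A target lies at a vertex of an edge-weighted graph with known probabilities. A searcher, who moves for free over edges that have already been cleared, wants to find it as early as possible on average. Known algorithms for this expanding search problem concatenate trees that are computed one at a time, and their guarantees exceed five. We give a randomized polynomial-time algorithm with guarantee $9/4$ on arbitrary graphs. This is below the factor $\mathrm e$ that the existing analysis would give even with an exact $k$-MST oracle. The algorithm chooses the trees for all time scales together. It rests on a decomposition of the search space into dense islands and a thin remainder, and on a rounding procedure for nested trees that preserves the distribution of the stage in which each vertex is reached.
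\end{abstract}

\section{Introduction}
A crew that reopens roads after a disaster, or digs tunnels in search of ore, spends nearly all of its time on new ground. The \emph{expanding search} model of \citet{alpern2013} captures this by charging for an edge only when it is first traversed. Given a distribution for the location of a target, one looks for the order of clearing edges that minimizes the expected time until discovery. The same problem arises when a network is built so as to minimize the weighted connection time of its vertices \citep{averbakh2012}.

The problem is NP-hard, so the main theoretical question is how well it can be approximated. \citet{hermans2019} obtained the first constant factor, namely~$8$, by repeatedly searching a subtree of nearly maximum density. \citet{griesbach2023} reached $2\mathrm e+\varepsilon\approx5.44$ by concatenating approximate $k$-MSTs of geometrically growing length. Both methods pick each tree without regard to the later ones. An optimal search, in contrast, clears corridors that are useful now and that also pass close to vertices it will want later. A method that ignores this can pay for a similar corridor again at every time scale.

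\paragraph{Contribution and main findings.}
We give a randomized $9/4$-approximation algorithm for arbitrary graphs, lengths and probabilities. We divide time into \emph{levels} by doubling and optimize the nested trees of all levels jointly. This requires two tools.

The first is a decomposition of the search space. We repeatedly replace a dense region by a single item, called an \emph{island}, at a total loss that is arbitrarily small however many distance scales occur. What remains is thin and can be handled almost exactly by dynamic programming. Inside an island, a search splits into short rooted pieces, and the same dynamic program solves the pricing problem of a linear program over these pieces.

The second tool rounds this linear program. Every vertex receives its level with exactly the probability prescribed by the linear program. Yet the expected number of times that an edge of level~$j$ is bought at levels up to~$k$ is at most its fractional value times the harmonic number $H_{2(k-j+1)}$. The cost of returning to an old corridor thus grows only logarithmically with the number of later levels.

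\paragraph{Related work.}
\citet{alpern2013} solve the problem on trees. \citet{griesbach2023} exclude an approximation scheme for general graphs unless $\mathrm P=\mathrm{NP}$, and give one for Euclidean instances. Their factor $2\mathrm e$ is still listed as the best known by \citet{griesbach2026}. Their analysis loses a factor~$\mathrm e$ on top of the ratio for $k$-MST, so the recent $1.94281$-approximation of \citet{gholami2026} would lower it to about~$5.28$. Geometric concatenation with a random offset comes from work on minimum latency \citep{goemans1998,chaudhuri2003}. For nested trees with prescribed terminals, see \citet{charikar2004}.

We borrow several ideas. The reduction to a bounded time window is due to \citet{sitters2021}, and \citet{griesbach2023} adapted it to expanding search. Treating dense and sparse regions separately, and rerouting through nets, follows \citet{bartal2016}. Our separator argument resembles that of \citet{deryckere2025} for $c$-packed graphs. For Steiner trees, \citet{li2026} sample rooted groups from a partition linear program and attach unserved terminals to served ones. Our rounding starts from that idea and uses the harmonic witness analysis of \citet{byrka2013} and \citet{traub2022}. In those Steiner tree algorithms there is one level and the terminals are fixed. Here the rounding itself decides which vertices are available at each level, and this is the main difficulty in both tools.

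\paragraph{Overview.}
Section~\ref{sec:problem} states the result and reduces it to an additive guarantee. Section~\ref{sec:decomp} develops the decomposition. Section~\ref{sec:approx} presents the rounding, the algorithm and its analysis, and Section~\ref{sec:discussion} lists what remains open.

\section{Problem statement}\label{sec:problem}
An instance consists of a connected graph $G=(V,E)$, a root~$r$, rational lengths $\lambda_e>0$, and rational probabilities $p_v\ge0$ that sum to one, with $p_r=0$. Vertices with $p_v>0$ are \emph{terminals}. A \emph{search}~$\sigma$ is a sequence of edges that reaches all terminals and in which each edge touches~$r$ or an earlier edge. Let $\lambda(v,\sigma)$ be its length up to and including the first edge that contains~$v$. The search cost is $c(\sigma)=\sum_v p_v\lambda(v,\sigma)$, and $c^\star$ denotes its minimum. Dropping edges whose ends were both visited before, and appending any unvisited vertices, turns a search into a spanning tree sequence of no greater cost.

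\begin{theorem}\label{th:main}
There is a randomized algorithm with polynomial expected running time that returns a search of expected cost at most $\frac94c^\star$.
\end{theorem}

We derive this from the following additive guarantee.

\begin{theorem}\label{th:additive}
Fix $\eta>0$. Given a tree~$M$ of length at most~$\mu$ that contains~$r$ and all terminals, one can compute in polynomial expected time a search of expected cost at most $2.231\,c^\star+\eta\mu$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $g_v$ be the arrival times of the $8$-approximate search of \citet{hermans2019}. Let $K=1000$ and let $w$ be a large constant integer. Draw $s$ uniformly from $\{0,\dots,w-1\}$, put $\tau_i=2^{s+wi}$ for $i\in\mathbb Z$, and let $V_i$ contain the terminals with $\tau_{i-1}<g_v\le\tau_i$.

For each nonempty~$V_i$, keep only the probabilities of~$V_i$ and apply Theorem~\ref{th:additive}, after rescaling, with $\eta=2^{-w}$ and $\mu=\tau_i$. The tree~$M$ is a prefix of the $8$-approximate search. Keep the edges that the resulting search completes by time $K\tau_i$, and then traverse~$M$. This multiplies arrival times by at most $1+1/K$ and limits the length to $(K+1)\tau_i$.

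Now concatenate these searches by increasing~$i$. The earlier ones delay $V_i$ by at most $2(K+1)\tau_{i-1}$. The optimal values of the subinstances sum to at most~$c^\star$, and $\eta\tau_i=\tau_{i-1}$. For a fixed terminal, the $w$ possible values of $\tau_{i-1}$ are distinct powers of two below~$g_v$, so their mean is at most $2g_v/w$. The expected cost is therefore at most
\[
(1+1/K)\,2.231\,c^\star+(2K+4)\,\frac2w\,8c^\star ,
\]
which is below $\frac94c^\star$ for large~$w$.
\end{proof}

\paragraph{Normalization.}
The rest of the paper proves Theorem~\ref{th:additive}. It suffices to obtain the error $O(\eta\mu)$, and we assume that $1/\eta$ is a large integer. The notation $O(\cdot)$ hides absolute constants, and $O_\eta(\cdot)$ hides constants that depend on~$\eta$.

Delete all edges longer than~$\mu$, since traversing~$M$ is always better than starting such an edge. Round lengths up to multiples of $\eta\mu/|V|$, which increases $c^\star$ and the length of~$M$ by at most $\eta\mu$, and adjust~$\mu$. Then rescale and subdivide so that all edges have unit length. A search in the subdivided graph gives an equally good original search if we order the original edges by completion time. We may thus assume that $G$ has unit lengths and polynomially many vertices, say~$n$, that terminals are at least~$3$ apart, and that the integer~$\mu$ exceeds any prescribed constant. Write $d$ for distance and $B(x,\rho)$ for closed balls.

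Let $\sigma^\star$ be an optimal search, stopped at time $\mu/\eta$ and completed along~$M$. It has at most $Z=(1+1/\eta)\mu$ edges. Because $c^\star\le\mu$, we have $c(\sigma^\star)\le(1+\eta)c^\star\le c^\star+\eta\mu$. We use the constants
\begin{gather*}
\kappa=\Bigl\lceil\log_2\frac{Z}{\eta\mu}\Bigr\rceil,\qquad I=\lceil\kappa/\eta^2\rceil^2,\qquad W=I2^{I+3},\\
m=400W^4,\qquad \delta=\frac{\eta}{48I^2\kappa^5m^3},
\end{gather*}
and the distance scales $\Delta_b=W^b$ and $R_b=\Delta_{b+1}/I$. Let $\beta\ge0$ be the largest integer with $\Delta_{\beta+1}\le\delta\mu$.

\paragraph{Levels.}
A \emph{leveled tree} is a rooted tree whose nodes are placed at vertices of~$G$, possibly with repetition. Each edge~$e$ stands for a shortest path and has a level $\lev(e)\in\{1,\dots,\kappa\}$, and levels do not decrease away from the root. The tree \emph{reaches} $v$ at level~$k$ if the root path of some node at~$v$ uses only levels at most~$k$. We write $\lambda(T)$ for its length and $\lambda_{\le k}(T)$ for its length at levels at most~$k$.

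A rooted multigraph with edge levels is \emph{nested} if, for each~$k$, the root and the edges of level at most~$k$ form a connected graph. Growing a spanning tree level by level gives a leveled tree that reaches each vertex at the same level. We also use the standard fact that a tree with $\ell$ edges splits into at most $\ell/s+1$ edge-disjoint subtrees with at most $3s$ edges each.

\section{Decomposition of the search space}\label{sec:decomp}
We first optimize over leveled trees on thin sets (Section~\ref{sec:thin}). We then remove dense regions (Section~\ref{sec:islands}) and split the search inside each of them into pieces on thin sets (Section~\ref{sec:pieces}).

\subsection{Dynamic program for thin sets}\label{sec:thin}
A set is \emph{$t$-separated} if its pairwise distances are at least~$t$. A set $P\subseteq V$ is \emph{$K$-thin} if, for all $0<t\le\rho$, every $t$-separated subset of diameter at most~$\rho$ has at most $K\rho/t$ points. It is $K$-thin \emph{up to~$\Delta$} if this holds for $\rho\le\Delta$. A union of a $K$-thin and a $K'$-thin set is $(K+K')$-thin.

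\begin{lemma}\label{lem:dp}
Let $P$ be $O_\eta(1)$-thin, let $z\in P$, and let $j$ be a level. There is a family $\mathcal T(P,z,j)$ of leveled trees with root~$z$ and levels at least~$j$ that has the following properties.
\begin{enumerate}
\item[(a)] For every leveled tree~$T$ with root~$z$ and levels at least~$j$, some $T'$ in the family reaches every point of~$P$ at every level at which $T$ does, and satisfies $\lambda_{\le k}(T')\le\lambda_{\le k}(T)+O(\lambda(T)/I)$ for all~$k$.
\item[(b)] Suppose each level has a cost per unit length and each $v\in P$ has polynomially many options. An option has a rational cost and a vector of $\kappa$ polynomially bounded nonnegative integers, and it may require that $v$ is reached at a given level. For any polynomially bounded total length and total vector, a cheapest combination of a tree in the family and one option per point can be found in polynomial time.
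\end{enumerate}
\end{lemma}
\begin{proof}
Let $N_1=P$, and for each power of two~$t$ let $N_{2t}$ be a maximal $2t$-separated subset of~$N_t$. The \emph{rank} of a point is the largest~$t$ for which it lies in~$N_t$, and is infinite for one point. A point of rank~$t$ can \emph{hop} to a point of $N_{2t}$ at distance below~$2t$. Hence any point can reach $N_t$ by hops of total length below~$2t$.

Put $D=I2^{I+2}$. A \emph{gadget} is a leveled tree with at most $2^{I+3}$ nodes, of which at least one non-root node is marked as a \emph{target}. Its root and targets are its \emph{ends}. They must lie in~$P$, and the distance between any two ends must be at most $D$ times the smaller of their ranks. There are polynomially many gadgets. The family consists of the leveled trees obtained by hanging gadgets from~$z$ and from targets of other gadgets, such that each point is a target at most once and $z$ never is. In these trees we count only $z$ and the targets as reached.

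\emph{Part (a).} Give each reached point of $P\setminus\{z\}$ its own leaf, at the lowest possible level, and prune the tree to these leaves. Raise the level of each edge to the lowest level of a leaf below it. By shortcutting and adding edges of length zero, make the tree binary with a root of degree one. None of this increases any $\lambda_{\le k}$.

We now follow \citet{borchers1997}. From each inner node~$u$, take one step left and then go right until a leaf is met. These paths are edge-disjoint. So for some residue modulo~$I$, the paths of the nodes whose depth has that residue have total length at most $\lambda(T)/I$. At each such node, insert a detour to the point of its leaf and back, at the level of the edge entering~$u$, and cut the tree at the turning point. Every resulting component has at most $2^I+1$ ends, all in~$P$.

For a component of length~$\ell$, let $t$ be the largest power of two that is at most $\max\{1,\ell/(I2^I)\}$. Move each end along its hops to~$N_t$. Reconnect it to its old position by these hops, used as one-edge gadgets at the level of the edge at that end. This adds $O(\ell/I)$ to the length, and nothing if $t=1$. The new ends are at most $\ell+4t\le Dt$ apart, so the component is a gadget.

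If a point is now an end several times, keep the occurrence with lexicographically least level and depth, where the root comes first. Hang all gadgets that start at this point from the kept occurrence, unmark the other occurrences, and drop gadgets without targets. The pair of level and depth strictly increases from the root of a gadget to its targets, so no cycle arises.

\emph{Part (b).} Let $\Gamma$ join two points of~$P$ if their distance is at most $D$ times the smaller rank. We show that $\Gamma$ has treewidth $O_\eta(\log n)$. Let $P$ be $K$-thin and let $X\subseteq P$ have more than $16K$ points. Take the least power of two~$\rho$ such that some ball $B(x,\rho)$ with $x\in P$ contains at least $|X|/(16K)$ points of~$X$. The set $P\cap B(x,2\rho)$ is covered by $8K$ balls of radius $\rho/2$ centered in~$P$, so it contains at most half of~$X$.

Draw $\rho'$ uniformly from $[\rho,2\rho]$ and delete the points of $B(x,\rho')$ that have a neighbor outside this ball. A point of rank~$t$ is deleted with probability at most $Dt/\rho$. The ball $B(x,2\rho)$ has at most $4K\rho/t$ points of each rank $t\le4\rho$, and at most one point of higher rank. Some radius therefore deletes $O(KD\log n)$ points. Afterwards, no component contains more than a fraction $1-1/(16K)$ of~$X$. Repeating this $O(K)$ times leaves at most half of~$X$ in each component. Separators of size~$s$ with this property for all~$X$ imply treewidth $O(s)$, and a decomposition of width $O(s)$ can be found in time $2^{O(s)}n^{O(1)}$ \citep[Chapter~7]{cygan2015}.

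Add $z$ to all bags. The ends of a gadget form a clique in~$\Gamma$, so we can introduce each gadget at one bag. A state of the dynamic program records, for each point of the bag, its level or its absence, and whether its entering gadget has been chosen. It also records the length and vector accumulated so far. The option of a point is selected when the point is forgotten. There are polynomially many such states.

Every present point other than~$z$ has exactly one entering gadget. Hence the only nonlocal requirement is that the chosen gadgets connect the present points. For this we store, with each state, partitions of the present bag points together with their costs. By \citet{bodlaender2015}, any family of weighted partitions of an $s$-set can be reduced, in time polynomial in its size and~$2^s$, to at most $2^{s-1}$ members while preserving the cheapest way to complete every partition to a connected one. Applying this after every step keeps the tables polynomial.
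\end{proof}

\subsection{Islands}\label{sec:islands}
We maintain a set of \emph{items} at distinct locations. Initially the items are the terminals, and $P_0$ is the set of their locations. For each \emph{band} $b=1,\dots,\beta$, do the following.
\begin{enumerate}
\item Call $y\in P_{b-1}$ \emph{heavy} if a minimum spanning tree of $P_{b-1}\cap B(y,\Delta_b)$ in the metric~$d$ has length at least $\Delta_{b+1}$. Choose a maximal set~$Y_b$ of heavy points with pairwise distances greater than $4\Delta_b$. These are the \emph{hubs}.
\item Draw $h$ uniformly from $\{0,\dots,I-1\}$, and then an integer $L_b$ uniformly from $[2^{h+2}\Delta_b,2^{h+3}\Delta_b)$.
\item Join two hubs if their distance is at most $3R_b$. Each connected class defines an \emph{island}~$i$. Its \emph{region} $U_i$ consists of the vertices within distance~$L_b$ of its hubs, and its \emph{members} are the items in~$U_i$. Its \emph{backbone} consists of shortest paths along a spanning tree of the class, together with a shortest path from a hub to~$r$ if $r\in U_i$.
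\item Replace the members of each island~$i$ by one new item~$i$, located at one of its hubs. Let $P_b\subseteq P_{b-1}$ be the resulting set of locations.
\end{enumerate}
The items left at the end are the \emph{top items}. The \emph{weight} $p(v)$ of an item is the total probability of the terminals nested in it. Note that $4\Delta_b\le L_b<R_b/2$ and $\Pr[L_b=x]\le2/(Ix)$. With $S=\sum_bR_b|Y_b|$, the backbones have total length at most~$3S$.

\begin{lemma}\label{lem:thin}
Every subset of $P_b$ of diameter at most $\Delta_b$ has a spanning tree of length at most $2\Delta_{b+1}$. The set $P_b$ is $3W^2$-thin up to~$\Delta_b$, and $P_\beta\cup\{r\}$ is $O_\eta(1)$-thin.
\end{lemma}
\begin{proof}
The first claim is trivial for $b=0$. For $b\ge1$, each new item is more than $\Delta_b$ away from all other items. So a subset with two or more points lies in $B(y,\Delta_b)$ for some $y\in P_{b-1}$ outside all regions. This point is not heavy. Passing to a subset at most doubles the length of a minimum spanning tree, which proves the first claim.

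If $\Delta_{a-1}<\rho\le\Delta_a$ with $1\le a\le b$, then a $t$-separated subset of $P_b\subseteq P_a$ of diameter at most~$\rho$ has at most $1+2\Delta_{a+1}/t\le3W^2\rho/t$ points. The case $\rho\le1$ is trivial. For $\rho>\Delta_\beta$, all points lie on~$M$, which gives the bound $1+2\mu/t$, and $\mu/\Delta_\beta<W^2/\delta$.
\end{proof}

The next lemma separates the search inside an island from the search outside it. The construction has up to logarithmically many bands, so the loss must be bounded in total and not band by band.

\begin{lemma}\label{lem:islands}
With probability at least $1/2$, we have $S=O(Z/I)$, and the edges of $\sigma^\star$ can be divided into \emph{core edges} and \emph{island edges} with the following property. For every nested assignment of levels to~$\sigma^\star$, there are a level $\ell_v$ for each item, a nested graph~$F$ with root~$r$, and for each island~$i$ a nested graph~$Q_i$ rooted at its location, such that:
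\begin{enumerate}
\item[(a)] For a terminal~$v$, the level $\ell_v$ is at most the level at which $\sigma^\star$ reaches~$v$. The graph~$F$ reaches each top item~$v$ at level~$\ell_v$.
\item[(b)] The graph~$Q_i$ uses only levels at least~$\ell_i$, and it reaches each member~$v$ at level $\ell_v\ge\ell_i$. If $i$ has band~$b$, then all of~$Q_i$ lies within distance $3R_b$ of the hubs of~$i$.
\item[(c)] Apart from $O(Z/I)$ edges in total, $F$ consists of the core edges and the graphs~$Q_i$ partition the island edges, all with their given levels.
\end{enumerate}
\end{lemma}
\begin{proof}
We construct connected multigraphs $F_0,\dots,F_\beta$, where $F_0$ consists of the edges of~$\sigma^\star$ and $F_b$ contains $r$ and~$P_b$. We first describe the construction, then assign levels, and finally bound the added length.

\emph{Construction.} Each vertex of~$F_0$ gives a \emph{vertex token} of band~$0$, and each vertex on a path added in band~$b$ gives a vertex token of band~$b$. Vertex tokens have size~$1$. Each hub in~$Y_b$ gives a \emph{hub token} of band~$b$ and size~$5R_b$. For a token of band~$a$, take the first band $b>a$, if any, that has a hub within distance~$R_b$. The token of a nearest hub in~$Y_b$ is its \emph{parent}. All descendants of a hub token of band~$b$ lie within distance $2R_b$ of it.

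In band~$b$, a vertex token of an earlier band is \emph{cut} if its distance from~$Y_b$ is exactly~$L_b$. Follow the parents from a cut token. The last token of band less than~$b$ on this chain is within $2R_{b-1}\le R_b/2$ of the cut token, and hence within $R_b$ of~$Y_b$. Its parent is therefore a hub in~$Y_b$. That hub is within $2R_b$ of the cut token, so it belongs to the island whose region contains the cut token. The \emph{seam} of this island contains, for each token of band less than~$b$ on these chains, one shortest path to its parent.

To obtain~$F_b$ from~$F_{b-1}$, delete for each island~$i$ the edges with both ends in~$U_i$, add its seam and backbone as new edges, and discard isolated vertices. Let $Q_i$ consist of the deleted edges, the seam and the backbone, and let $F=F_\beta$. The core edges are the edges of~$\sigma^\star$ that are never deleted. None of this depends on levels.

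\emph{Levels.} Suppose that $F_{b-1}$ is nested. Let $j_i$ be the lowest level at which it reaches a vertex of~$U_i$, and give the seam and backbone of~$i$ level~$j_i$. A path of~$F_{b-1}$ can enter or leave~$U_i$ only at the location of a cut token. The seam and backbone connect all these locations, as well as $r$ if $r\in U_i$.

Consider a path from~$r$ that uses levels at most~$k$. If it meets~$U_i$, then $j_i\le k$, so each of its passages through~$U_i$ can be replaced by a path in the seam and backbone. Thus $F_b$ is nested, no remaining item has its level increased, and the new item~$i$ is reached at level~$j_i$. If the path ends in~$U_i$, its last passage shows that $Q_i$ reaches its endpoint at level~$k$. So $Q_i$ is nested too. Let $\ell_v$ be the lowest level at which the last graph $F_b$ in which $v$ is an item reaches~$v$. Then $\ell_i\le j_i\le\ell_v$ for every member~$v$ of~$i$, and (a) and~(b) follow.

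\emph{Added length.} Let $X$ be the total length of all seams. For a hub $y\in Y_b$, consider the subgraph of~$F_{b-1}$ induced by $B(y,2\Delta_b)$. Either it is connected, or each of its components that meets $B(y,\Delta_b)$ has at least $\Delta_b$ edges. Joining these components to~$y$ at most doubles the length. Since $y$ is heavy, and a minimum spanning tree is at most twice as long as a Steiner tree, the subgraph has at least $\Delta_{b+1}/4=IR_b/4$ edges. These subgraphs are disjoint and their edges are deleted in band~$b$. Hence $IS/4\le Z+X+3S$, which gives
\begin{equation}\label{eq:S}
S\le8(Z+X)/I .
\end{equation}

Now fix a token of size~$s$ whose parent has band~$a$. Its path to the parent can be used only in bands $b\ge a$, and only if the token or one of its descendants is cut. Given everything that precedes the choice of~$L_b$, at most $s$ values of~$L_b$ cause this. For $b=a$, the path then has length at most $L_a+2R_{a-1}\le2L_a$. As $\Pr[L_a=x]\le2/(Ix)$, its expected contribution is at most $4s/I$. For $b>a$, the path has length at most~$R_a$ and is used with probability at most $s/(2I\Delta_b)$. Since $\sum_{b>a}R_a/\Delta_b\le2/I$, these bands contribute at most $s/I^2$ together.

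The sizes of all tokens sum to at most $(Z+1)+2(X+3S)+5S$. With~\eqref{eq:S}, we obtain
\[
\E[X]\le\frac5I\,\E[2Z+2X+11S]\le\frac{15}I\,(Z+\E[X]).
\]
Thus $\E[X+S]=O(Z/I)$, and Markov's inequality gives $X+S=O(Z/I)$ with probability at least~$1/2$. Each added edge occurs in at most two of the graphs $F$ and~$Q_i$, which proves~(c).
\end{proof}

We call the islands \emph{good} if the conclusion of Lemma~\ref{lem:islands} holds.

\subsection{Pieces}\label{sec:pieces}
Consider an island of band~$b$. Choose a maximal $\Delta_{b-1}/4$-separated set of its members as centers, and assign each member to a nearest center. The resulting classes are the \emph{atoms}. By Lemma~\ref{lem:thin}, each atom is $3W^2$-thin and can be connected to a hub by a tree of length at most $2\Delta_b+R_b/2\le R_b$.

A tree of length at most $4\Delta_{b+1}$ meets at most $m$ atoms. Indeed, the members on it are covered by $1+32W^2$ balls of radius $\Delta_{b-1}/4$, and by Lemma~\ref{lem:thin} each ball meets at most $12W^2$ atoms.

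An atom is \emph{pinned} if its weight exceeds $\delta_b=\delta2^{b-\beta}$. We add a connecting tree for each pinned atom to the backbone. Band~$b$ has at most $1/\delta_b$ pinned atoms, so this adds at most $\sum_bR_b/\delta_b\le2R_\beta/\delta\le2\mu/I$ in total.

A \emph{$j$-piece} of the island consists of
\begin{itemize}
\item a set $\mathcal A$ of at most $m$ unpinned atoms, which it \emph{declares};
\item a tree in $\mathcal T(\bigcup\mathcal A\cup\{z\},z,j)$ of length at most $5\Delta_{b+1}$, where $z$ is a hub of the island;
\item a set of \emph{claims} $(v,k)$, at most one for each $v\in\bigcup\mathcal A$, such that $k\ge j$ and the tree reaches~$v$ at level~$k$.
\end{itemize}
A \emph{layout} consists of a level $a(v)$ for each item, a \emph{core tree} in $\mathcal T(P_\beta\cup\{r\},r,1)$ that reaches each top item~$v$ at level~$a(v)$, and a set of $a(i)$-pieces for each island~$i$. Every unpinned member~$v$ must be claimed exactly once, at level~$a(v)$. Every pinned member of~$i$ must have level~$a(i)$. No atom may be declared by more than $m$ pieces.

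\begin{lemma}\label{lem:layout}
Suppose the islands are good. For every nested assignment of levels to~$\sigma^\star$, there is a layout in which no terminal has a higher level than in~$\sigma^\star$. Moreover, for each~$k$ and up to an additive $O(Z/I)$, the length $\lambda_{\le k}$ of the core tree is at most the number of core edges of level at most~$k$, and that of all pieces together is at most the number of island edges of level at most~$k$.
\end{lemma}
\begin{proof}
Take the graphs and levels of Lemma~\ref{lem:islands}. Apply Lemma~\ref{lem:dp}(a) to a leveled spanning tree of~$F$, and put $a(v)=\ell_v$ for the top items. We treat the islands by decreasing band and maintain $a(v)\le\ell_v$.

For an island~$i$ of band~$b$, split a leveled spanning tree of~$Q_i$ into $N\le|E(Q_i)|/\Delta_{b+1}+1$ subtrees with at most $3\Delta_{b+1}$ edges. Hang each subtree from a nearest hub by an edge of level~$a(i)$ and length at most~$3R_b$. Let each unpinned member~$v$ be claimed at level~$\ell_v$ by one subtree that reaches it at that level.

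Each subtree claims members of at most $m$ atoms, so at most $N$ atoms are used by more than $m$ subtrees. For each such atom, withdraw these claims and add one tree of length at most~$R_b$ and level~$a(i)$ that claims the whole atom at level~$a(i)$. Give the pinned members level~$a(i)$. Since $a(i)\le\ell_i\le\ell_v$, the invariant holds.

We have added length at most $4R_bN\le4|E(Q_i)|/I+4R_b$, which sums to $O(Z/I)$ over all islands. Finally, apply Lemma~\ref{lem:dp}(a) to each tree, declaring the atoms in which it has claims.
\end{proof}

\section{Approximation algorithm}\label{sec:approx}
We first show how to round a fractional choice of pieces in one island (Section~\ref{sec:round}). We then describe the algorithm (Section~\ref{sec:alg}) and bound its search cost (Section~\ref{sec:cost}). Write $H_s=1+\frac12+\dots+\frac1s$ and $H_0=0$.

\subsection{Rounding a fractional cover}\label{sec:round}
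For a piece~$C$, let $p(C)$ be the weight of the items that it claims. Two pieces \emph{overlap} if they claim a common item.

\begin{lemma}\label{lem:round}
Consider pieces of an island~$i$, each with at least one claim, and masses $x_C>0$ such that the pieces claiming any unpinned member have total mass one. Suppose that
\[
p(C)+\sum_{C'\text{ overlaps }C}x_{C'}\,p(C')\le\theta\qquad\text{for all }C.
\]
In polynomial expected time, one can buy edges of the pieces, each at its own level or a higher one, and give each unpinned member~$v$ a level $a(v)$, such that:
\begin{enumerate}
\item[(a)] $\Pr[a(v)=k]$ is the total mass of the pieces with claim $(v,k)$.
\item[(b)] For each~$k$, the edges bought at levels at most~$k$ connect these edges, and all members with $a(v)\le k$, to hubs.
\item[(c)] The expected length bought at levels at most~$k$ is at most
\[
\sum_Cx_C\sum_{e\in C:\ \lev(e)\le k}\lambda_e\,H_{2(k-\lev(e)+1)} .
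\]
\item[(d)] For any functions $f_v\colon\{1,\dots,\kappa\}\to[0,p(v)]$, the variance of $\sum_vf_v(a(v))$ is at most $3\kappa^4\theta\,p(i)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We run a random process with one \emph{phase} for each level. All phases use the same random draws.

\emph{State.} For each piece~$C$ and phase~$k$, list in depth-first order the items that $C$ claims at levels at most~$k$. Each occurrence in a list is an \emph{entry}. The \emph{path} of an entry runs in~$C$ to its item from the preceding item of the list, or from the root for the first entry. The paths of one list use only edges of level at most~$k$, and they use each edge at most twice.

Initially all entries are \emph{alive}. In each phase, an item may become \emph{secured}, and then all its entries in that phase die. We maintain the following invariant.
\begin{quote}
If an entry is alive, then the preceding entry of its list, if any, is alive or has an item that is secured in that phase.
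\end{quote}
Let $\pi_{v,k}=1$ if $v$ is secured in phase~$k$. Otherwise let $\pi_{v,k}$ be the total mass of the pieces with an alive entry for~$v$ in phase~$k$.

\emph{One step.} Give each piece~$C$ a \emph{purchase interval} of length~$x_C$ and a \emph{tick interval} of length~$1$. Take all these intervals disjoint, with total length~$X$, and draw a point~$\xi$ uniformly from their union. If $\xi$ lies in the purchase interval of~$C$, buy the paths of all alive entries of~$C$, each edge at the lowest phase that uses it. Secure the items of these entries in their phases.

Thus an unsecured item~$v$ becomes secured in phase~$k$ exactly when $\xi$ lies in a certain set $J_{v,k}$ of measure~$\pi_{v,k}$. To decide which entries die, go backwards through each list and give every alive entry a set~$D$ of measure one. Let the entry have item~$v$ and phase~$k$. Let $D'$ be the set of the next entry if that entry exists and is alive, and the tick interval of the piece otherwise. Put
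\[
D=J_{v,k}\ \cup\ \bigl(\text{the leftmost part of $D'\setminus J_{v,k}$ of measure }1-\pi_{v,k}\bigr).
\]
This is possible because $D'$ has measure one. The entry dies if $\xi\in D$.

If an entry dies while its item stays unsecured, then $\xi\in D'$, so the next entry is not alive after the step. This preserves the invariant. The invariant in turn shows that everything bought or secured in phase~$k$ is connected to a hub by edges bought at levels at most~$k$.

Every alive entry dies with probability exactly $1/X$ in each step. We stop when none is left, which takes polynomially many steps in expectation. Each set~$D$ is a union of polynomially many intervals with rational ends, so the steps can be carried out efficiently. Writing primes for the values after a step, an unsecured item satisfies
\[
\E[\pi'_{v,k}]=\frac{\pi_{v,k}}X+\pi_{v,k}\Bigl(1-\frac1X\Bigr)=\pi_{v,k}.
\]
So each $\pi_{v,k}$ is a martingale, and it ends in $\{0,1\}$.

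\emph{Length.} Fix an edge~$e$ of a piece~$C$ and a level $k\ge\lev(e)$. Let $w$ count the alive entries of~$C$ in phases at most~$k$ whose paths contain~$e$. Initially $w\le2(k-\lev(e)+1)$. While $w\ge1$, we have
\[
\E[H_w-H_{w'}]\ge\E[w-w']/w=1/X ,
\]
whatever the correlation between the entries. So the expected number of steps with $w\ge1$ is at most $XH_{2(k-\lev(e)+1)}$. Only in these steps can $e$ be bought at a level at most~$k$, each time with probability $x_C/X$. This proves~(c).

\emph{Levels.} The values $\pi_{v,k}$ need not remain monotone in~$k$, so they do not directly define a level. Put $U_v(k)=\max_{l\le k}\pi_{v,l}$. Since $\pi_{v,\kappa}$ is always one, $U_v$ is a distribution function on the levels, and $\E[U'_v]\ge U_v$. We maintain a second distribution function $\Pi_v\le U_v$, initially equal to~$U_v$.

Before each step, compute $\E[U'_v]$. As $\E[U'_v]\ge\Pi_v$, the quantile coupling gives a stochastic matrix~$A_v$ that never lowers a level and transforms the distribution $\E[U'_v]$ into~$\Pi_v$. After the step, let $\Pi'_v$ be the image of~$U'_v$ under~$A_v$. Then $\Pi'_v\le U'_v$ and $\E[\Pi'_v]=\Pi_v$.

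At the end, draw the levels $a(v)$ independently from the distributions~$\Pi_v$. Because $\Pi_v$ is a martingale, (a) holds. The final $U_v$ is the point mass at the lowest phase in which $v$ is secured, and $a(v)$ is at least that phase. This gives~(b).

\emph{Variance.} Let $Y=\sum_{v,k}p(v)\,|\pi'_{v,k}-\pi_{v,k}|$ for one step. By backward induction, the set~$D$ of an entry of~$C$ lies in the tick interval of~$C$ and the purchase intervals of the pieces that overlap~$C$. Hence a tick of~$C$ affects only~$C$, and a purchase of~$C$ affects only the pieces that overlap it. The hypothesis now gives $Y\le\kappa\theta$. Each $\pi_{v,k}$ decreases by at most one in total and increases at most once. So the values of~$Y$ over all steps sum to at most $2\kappa\,p(i)$.

Consider the martingale $\sum_v\int f_v\,\mathrm d\Pi_v$. After a step it equals $\sum_v\int A_vf_v\,\mathrm dU'_v$, and $A_vf_v$ takes values in $[0,p(v)]$. Summation by parts shows that this differs by at most $\kappa Y$ from $\sum_v\int A_vf_v\,\mathrm dU_v$, which is known before the step. The conditional variance of the step is thus at most $\kappa^2\E[Y^2]\le\kappa^3\theta\,\E[Y]$. These terms sum to at most $2\kappa^4\theta\,p(i)$ in expectation. The final independent draws add at most $\sum_vp(v)^2\le\theta\,p(i)$, which proves~(d).
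\end{proof}

\subsection{Description of the algorithm}\label{sec:alg}
The algorithm guesses a bound $q_k$ on the probability that remains after level~$k$. It tries all sequences $2\ge q_0\ge\dots\ge q_\kappa\ge0$ of multiples of~$1/I$ with $q_0\ge1$. Put $\bar q_k=(q_{k-1}+q_k)/2$ for $1\le k\le\kappa$, put $\bar q_{\kappa+1}=0$, and define
\begin{equation}\label{eq:phi}
\phi_j=\sum_{k=j}^\kappa(\bar q_k-\bar q_{k+1})H_{2(k-j+1)}=\sum_{k=j}^\kappa\bar q_k\,h_{k-j},\qquad h_s=H_{2s+2}-H_{2s}.
\end{equation}
These coefficients are nonincreasing in~$j$ and are $O(\kappa)$. A piece~$C$ costs $\phi(C)=\sum_{e\in C}\phi_{\lev(e)}\lambda_e$, and a unit of the core tree at level~$j$ costs~$q_{j-1}$.

For a top item~$u$, a level~$l$ and a vector $\omega\in\{0,\dots,nI\}^\kappa$, consider the following linear program. It has a variable $y_{v,k}\ge0$ for each level~$k$ and each item~$v$ nested in~$u$, including $u$ itself, with $y_{u,l}=1$ and $y_{u,k}=0$ for $k\ne l$. For each island~$i$ among these items, it has a variable $x_{i,j,C}\ge0$ for every level~$j$ and $j$-piece~$C$.
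\begin{align}
\text{[LP]}\qquad\min\quad\sum_{i,j,C}\phi(C)\,x_{i,j,C}&\nonumber\\
\text{s.t.}\qquad\sum_{C\text{ claims }v}x_{i,j,C}&=y_{i,j}&&\forall\,j,\ v\text{ unpinned in }i\label{eq:cover}\\
\sum_j\ \sum_{C\text{ has claim }(v,k)}x_{i,j,C}&=y_{v,k}&&\forall\,k,\ v\text{ unpinned in }i\label{eq:marg}\\
y_{v,k}&=y_{i,k}&&\forall\,k,\ v\text{ pinned in }i\label{eq:pin}\\
\sum_{C\text{ declares }A}x_{i,j,C}&\le m\,y_{i,j}&&\forall\,j,\ A\text{ atom of }i\label{eq:atom}\\
\sum_{v\text{ terminal}}\ \sum_{k'\le k}p_v\,y_{v,k'}&\ge\frac{\omega_k}{nI}&&\forall\,k\label{eq:quota}
\end{align}
There are polynomially many constraints. To separate the dual, enumerate the island, the level, the hub and the at most $m$ declared atoms, and apply Lemma~\ref{lem:dp}(b) with the possible claims as options. The ellipsoid method therefore decides feasibility and finds an optimal solution with polynomial support.

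One run of the algorithm constructs the islands and then does the following for each guess~$q$.
\begin{enumerate}
\item Give each top item~$u$ one option for each pair $(l,\omega)$ for which [LP] is feasible. The option requires level~$l$, has vector~$\omega$, and costs the value of~[LP]. Use Lemma~\ref{lem:dp}(b) to find a cheapest core tree and choice of options whose total vector~$\Omega$ satisfies
\[
\Omega_k/(nI)\ge1-q_k+1/I\qquad\text{for all }k.
\]
Skip the guess if there is none. Otherwise the options fix $a(u)$ for the top items.
\item Treat the islands by decreasing band. If island~$i$ has level $a(i)=j$, buy its backbone at level~$j$ and give its pinned members level~$j$. Apply Lemma~\ref{lem:round} to the masses $x_{i,j,C}/y_{i,j}$, omitting pieces without claims.
\item For $k=1,\dots,\kappa$, first traverse the core edges of level~$k$. Next, contract everything searched so far and take a spanning tree of the edges bought at level~$k$. Split it into subtrees with at most $3s$ unit edges, where $s=\lceil Z/\sqrt I\,\rceil$, and join each subtree to the searched region by a shortest path. Traverse these parts in an arbitrary order or in its reverse, whichever is cheaper.
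\end{enumerate}
By Lemma~\ref{lem:round}(b), the core and the bought edges of levels at most~$k$ form a connected graph. It contains all terminals with $a(v)\le k$, so Step~3 yields a search. We perform $\lceil(8/\eta)\ln(1/\eta)\rceil$ independent runs. We return the cheapest search found, or a traversal of~$M$ if that is cheaper.

\subsection{Bounding the search cost}\label{sec:cost}
The proof of Theorem~\ref{th:additive} has two steps. Lemma~\ref{lem:value} bounds the optimal value in Step~1, and Lemma~\ref{lem:search} compares the search with that value.

\begin{lemma}\label{lem:value}
If the islands are good, then for some guess~$q$ the optimal value~$\Phi$ in Step~1 is at most $2.231\,c^\star+O(\eta\mu)$.
\end{lemma}
\begin{proof}
Draw $\zeta$ uniformly from $[0,1)$ and put $t_k=2^{k+\zeta}\eta\mu$ for $k\in\mathbb Z$. For a time $u>0$, let $k(u)$ be the least integer with $u\le t_{k(u)}$. Give the edge of~$\sigma^\star$ that is completed at time~$u$ the level $\max\{1,k(u)\}$. This assignment is nested and uses at most $\kappa$ levels. Let $q^\star_k$ be the probability of the terminals of level greater than~$k$, and define $\phi^\star$ from $q^\star$ by~\eqref{eq:phi}. Put
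\[
\Phi^\star=\sum_{e\text{ core edge}}q^\star_{\lev(e)-1}+\sum_{e\text{ island edge}}\phi^\star_{\lev(e)} .
\]

Let $q_k$ be the least multiple of~$1/I$ that is at least $q^\star_k+2/I$. The layout of Lemma~\ref{lem:layout} gives an integral solution of~[LP] for each top item. Rounding their vectors down loses at most $1/I$ of probability per level, so the choice is feasible in Step~1. Both sequences of cost coefficients are nonincreasing and $O(\kappa)$. Summation by parts therefore gives $\Phi\le\Phi^\star+O(\kappa Z/I)$.

It remains to bound $\E[\Phi^\star]$. Consider a terminal~$v$ and an edge~$e$, and let $\nu$ be the level of~$v$ minus the level of~$e$. The pair contributes $p_vA(\nu)$ to~$\Phi^\star$ if $e$ is a core edge, and $p_vB(\nu)$ if it is an island edge. Here $A(\nu)=B(\nu)=0$ for $\nu<0$, and
\[
A(\nu)=1,\qquad B(\nu)=\tfrac12\bigl(H_{2\nu}+H_{2\nu+2}\bigr)\qquad\text{for }\nu\ge0 .
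\]
Extend both nondecreasing functions to the reals by linear interpolation.

Put $T_v=\max\{\lambda(v,\sigma^\star),2\eta\mu\}$. If $e$ is being traversed at time~$u$, then $\nu\le k(T_v)-k(u)$. For $u=T_v2^{-z}$, the latter quantity equals $\lfloor z\rfloor$ or $\lceil z\rceil$ and has mean~$z$. The division into core and island edges does not depend on~$\zeta$. Integrating over~$u$, we find that $v$ contributes at most $\gamma\,p_vT_v$ in expectation, where
\[
\gamma=\ln2\int_{-1}^\infty\max\{A(z),B(z)\}\,2^{-z}\,\mathrm dz .
\]

To evaluate this, put
\[
\alpha=\sum_{s\ge0}2^{-s}\Bigl(\frac1{2s+1}+\frac1{2s+2}\Bigr)=\sqrt2\,\ln(1+\sqrt2)+\ln2<1.9396 .
\]
Then $\sum_{\nu\ge0}2^{-\nu}B(\nu)=3\alpha/2$. Writing $B$ as a sum of tent functions, and using $\ln2\int_{-1}^1(1-|z|)2^{-z}\,\mathrm dz=1/(2\ln2)$, we get
\[
\ln2\int_{-1}^\infty B(z)\,2^{-z}\,\mathrm dz=\frac{3\alpha}{4\ln2}<2.0987 .
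\]
Since $B(0)=3/4$ and $B(1)=43/24$, the difference $A-B$ equals $(1+z)/4$ on $[-1,0]$, equals $1/4-25z/24$ on $[0,1]$, and is negative beyond. Its positive part adds at most
\[
\frac14\Bigl(\frac1{\ln2}-1\Bigr)+\frac3{100}\ln2<0.1315 .
\]
Hence $\gamma<2.231$, and some $\zeta$ gives $\Phi^\star\le2.231\,(c(\sigma^\star)+2\eta\mu)$. Finally, $\kappa Z/I=O(\eta\mu)$.
\end{proof}

\begin{lemma}\label{lem:search}
Suppose the islands are good and Step~1 has value~$\Phi$. With probability at least $\eta/4$, Steps~2 and~3 produce a search of cost at most $(1+O(\eta))\Phi+O(\eta\mu)$.
\end{lemma}
\begin{proof}
By Constraints~\eqref{eq:cover}--\eqref{eq:pin}, Lemma~\ref{lem:round}(a) and induction over the bands, $\Pr[a(v)=k]=y_{v,k}$ for every item. Let $b_k$ be the length bought from pieces at level~$k$. By Lemma~\ref{lem:round}(c) and~\eqref{eq:phi}, the expectation of $\sum_k\bar q_kb_k$ is at most the total value of the chosen linear programs. By Markov's inequality, this sum is at most $1+\eta$ times that value with probability at least~$\eta/2$.

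Next fix~$k$, and consider the total probability of the terminals with $a(v)\le k$. By Constraints~\eqref{eq:quota}, its mean is at least $1-q_k+1/I$. Reveal the outcomes of the islands by decreasing band. Let $f_v(j)\in[0,p(v)]$ be the expected contribution of the terminals nested in item~$v$, given that $a(v)=j$. Revealing island~$i$ changes the conditional mean by $\sum_vf_v(a(v))-f_i(a(i))$, where $v$ runs over its members. The levels of the pinned members are already determined at that point.

A piece in band~$b$ claims weight at most $m\delta_b$. By Constraints~\eqref{eq:atom}, the pieces that overlap it have mass at most~$m^2$. So Lemma~\ref{lem:round}(d) applies with $\theta=2m^3\delta_b$. The islands of one band have total weight at most one, and hence the variance is at most $\sum_b6\kappa^4m^3\delta_b\le12\kappa^4m^3\delta$. By Chebyshev's inequality and the choice of~$\delta$, except with probability~$\eta/4$, the terminals with $a(v)>k$ have total probability at most~$q_k$ for every~$k$. Both events hold with probability at least~$\eta/4$, and we assume that they do.

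The backbones, including the trees for pinned atoms, have total length $O(Z/I)$. A path that takes one piece from each band has length at most $\sum_b5\Delta_{b+1}\le10\delta\mu$. Therefore every edge bought at level~$k$ is within distance $O(Z/I)$ of a top item of level at most~$k$, which the core has already reached. It follows that each part in Step~3 has length $O(s)$. The parts of level~$k$, with the backbones and joining paths, have total length at most
\[
b'_k=\bigl(1+O(1/\sqrt I)\bigr)b_k+O(Z/I).
\]

Let $a_k$ be the length of the core at level~$k$. Averaged over the two orders of the parts, a terminal with $a(v)=k$ is reached by time
\[
\sum_{l<k}(a_l+b'_l)+a_k+\tfrac12b'_k+O(s).
\]
Weighting these bounds by the probabilities shows that the search costs at most
\[
\sum_k\bigl(q_{k-1}a_k+\bar q_kb'_k\bigr)+O(s)\le(1+O(\eta))\Phi+O(\kappa Z/\sqrt I).
\]
The last term is $O(\eta\mu)$ by the choice of~$I$.
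\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:additive}]
By Lemmas~\ref{lem:islands}, \ref{lem:value} and~\ref{lem:search}, and because $c^\star\le\mu$, one run finds a search of cost at most $2.231\,c^\star+O(\eta\mu)$ with probability at least~$\eta/8$. All runs fail with probability at most~$\eta$. In that case the returned search still costs at most~$\mu$. For fixed~$\eta$, the numbers of runs and guesses are constant, and every step takes polynomial expected time.
\end{proof}

\section{Discussion}\label{sec:discussion}
We have shown that expanding search can be approximated within $9/4$ on every graph. The gain over earlier methods comes from letting the trees of different time scales share their edges. The result concerns polynomial-time approximability only. The algorithm is randomized, and the exponent of its running time is far too large for practical use.

We have not determined the best possible ratio. The only lower bound we know is the APX-hardness proved by \citet{griesbach2023}, and a ratio below two remains open. Our analysis loses mainly because the paths of each phase use an edge twice. For ordinary Steiner trees, \citet{byrka2013} and \citet{li2026} do better with branching connections. Those arguments rely on every terminal being served eventually, whereas an item here may be postponed to a later level. Extending them to Lemma~\ref{lem:round} is a natural next step. The worst-case guarantee of the local search of \citet{hermans2019} also remains open.

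\end{document}
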